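\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title{A necessary and sufficient condition for strong well-posedness of the two-dimensional stochastic Navier-Stokes equation on moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

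\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We consider the two-dimensional stochastic Navier-Stokes equation with multiplicative noise on moving domains whose boundary is $C^{1+2\eps}$ in space and $C^{1/2+\eps}$ in time for some $\eps>0$. We prove that it is strongly ($H^1$) well-posed if and only if the boundary satisfies an explicit Carleson-type condition. In particular, H\"older exponents above $3/2$ in space and above $3/4$ in time suffice, and both endpoints fail. The motion need not preserve area, and the noise need not be Lipschitz in $H^1$. For $\eps=0$ both directions of the characterization are false.

\tableofcontents

\section{Introduction}
This paper determines the moving planar domains $\{\cO_t\}_{t\in[0,T]}$ on which strong solutions exist for the equation
\begin{equation}\label{ns}
\begin{cases}
\dot u+(u\cdot\nabla)u+\nabla p=\Delta u+\sigma(t,u(t))\dot W,\qquad \Div u=0 &\text{in }\mathcal D_T,\\
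u(t,x)=0, & x\in\partial\cO_t,\\
u(0)=u_0 &\text{in }\cO_0.
\end{cases}
\end{equation}
Here $\mathcal D_T=\bigcup_{t\in[0,T]}\{t\}\times\cO_t$, $u$ is the velocity, $p$ is the pressure and $W$ is a cylindrical Wiener process. A solution is called strong if it is continuous in $H^1$ and square integrable in $H^2$.

For $\sigma=0$ and smooth motions, the reduction of \eqref{ns} to a fixed domain goes back to Inoue and Wakimoto \cite{IW}, and maximal regularity was proved by Saal \cite{S}. On fixed rough domains, Maz'ya and Shaposhnikova \cite[Chapter 14]{MS} gave sufficient conditions and necessary conditions for elliptic $W^{2,p}$ regularity in terms of Sobolev multipliers. The spatial exponent $3/2$ is already present in their work. Multiplier conditions for the Stokes system were developed by Breit \cite{B1} and by Breit and Gaudin \cite{BG}. Breit \cite{B2} also obtained maximal regularity on rough moving domains in $\R^3$, assuming that the boundary has a velocity with values in $W^{1,q}$, $q>2$.

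In the stochastic case, strong solutions on a fixed smooth domain were constructed by Glatt-Holtz and Ziane \cite{GZ}. Goodair \cite{G} showed that they can exist only if the noise vanishes on the boundary. On smooth moving domains, additive noise was studied in \cite{WZZ}, and a variational framework was built in \cite{PWZZ} and applied to heat equations in \cite{RZ}. The work closest to ours is that of Chen, Pan and Zhang \cite{CPZ}. They prove that \eqref{ns} has a unique strong solution if the domain is moved by area-preserving diffeomorphisms of class $C^2$ in time and $C^3$ in space, and $\sigma$ is Lipschitz in both $H^1$ and $L^2$, with linear growth in $H^1$.

We replace their hypothesis on the domain by a condition which is necessary and sufficient (Theorem \ref{main}), and we drop the Lipschitz condition in $H^1$. For example, suppose that $\cO_t$ is a unit disc whose centre $c(t)$ is H\"older continuous of order greater than $1/2$. Then strong well-posedness holds exactly when
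\begin{equation}\label{disc}
\int_I\int_I\frac{|c(t)-c(s)|^2}{|t-s|^{5/2}}\,ds\,dt\le C|I|^{1/2}\quad\text{for all short intervals }I\subset[0,T].
\end{equation}
Thus the boundary need not have a velocity at any time.

The main difficulty is that the change of variables no longer preserves $H^2$. It produces first order terms with a coefficient $m$ which blows up at the boundary, and our condition gives only a scale-invariant bound on the measure $\mu=m^2dy\,dt$. We therefore first solve the transformed Stokes equation in weighted spaces, where these terms are small. By adapting the weight to the initial datum, in the manner of Rubio de Francia \cite{RdF}, we show that the local suprema of the gradient of a solution are square summable. This allows us to integrate the gradient against $\mu$, which gives the $H^2$ estimate. For the nonlinear equation we follow \cite{CPZ} in passing through a globally modified equation (see also \cite{CRK}), with a different cut-off and a different uniform estimate. For necessity, we use a short burst of noise to create a non-degenerate shear at the wall. The boundary is then a regular level set of the velocity and inherits its regularity.

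Section 2 describes the domains and the Piola transformation, and Section 3 states the results. Section 4 treats the linear equation. Sufficiency is proved in Section 5 and necessity in Section 6. Section 7 contains the examples, and the Appendix contains a resolvent estimate.

\medskip
We use the following conventions.

(i) $C$ and $c$ denote positive constants which may vary. Repeated coordinate indices are summed, and $\nabla^\perp=(-\partial_2,\partial_1)$.

(ii) $\|\cdot\|_p$ is the $L^p$ norm and $(\cdot,\cdot)$ is the $L^2$ inner product. Fields on $\cO_t$ are extended by zero, but second derivatives are always taken inside $\cO_t$.

(iii) $\mathcal M$ is the Hardy-Littlewood maximal operator, $A_p$ is the Muckenhoupt class on $\R^2$, and $\|f\|_{p,w}^p=\int|f|^pw$.

\section{Preliminaries}
\subsection{Admissible domains}
Let $\cO\subset\R^2$ be a bounded connected $C^\infty$ domain with boundary $\Gamma$ and inner unit normal $\nu$. Put $d(y)=\operatorname{dist}(y,\Gamma)$ and let $\partial_\theta$ be the arclength derivative on $\Gamma$. Let $L>0$ be such that $(\theta,z)\mapsto\theta+z\nu(\theta)$ is an embedding of $\Gamma\times[-L,L]$.

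\begin{definition}\label{adm}
A \emph{chart} on $[t_0,t_1]$ consists of such $\cO$ and $L$ and a function $\eta:[t_0,t_1]\times\Gamma\to(-L,L)$ for which
\[
\cO_t=\{y\in\cO:d(y)\ge L\}\cup\{\theta+z\nu(\theta):\eta(t,\theta)<z<L\}
\]
and, for some $\eps\in(0,1/2)$,
\begin{equation}\label{hold}
|\eta(t,\theta)-\eta(s,\theta)|\le C|t-s|^{1/2+\eps},\qquad
|\partial_\theta\eta(t,\theta)-\partial_\theta\eta(t,\theta')|\le C|\theta-\theta'|^{2\eps}.
\end{equation}
The family $\{\cO_t\}$ is \emph{admissible} if $[0,T]$ is a finite union of intervals carrying charts.
\end{definition}

We fix such a finite family of charts. For an interval $I\subset[t_0,t_1]$ and an arc $J\subset\Gamma$ set
\begin{align*}
[\eta]^2_{I\times J}={}&\int_J\int_I\int_I\frac{|\eta(t,\theta)-\eta(s,\theta)|^2}{|t-s|^{5/2}}\,ds\,dt\,d\theta\\
&+\int_I\int_J\int_J\frac{|\partial_\theta\eta(t,\theta)-\partial_\theta\eta(t,\theta')|^2}{|\theta-\theta'|^2}\,d\theta\,d\theta'\,dt.
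\end{align*}
Our condition is that, in each chart,
\begin{equation}\tag{C}\label{C}
[\eta]^2_{I\times J}\le C|I|\quad\text{whenever $|I|=|J|^2$ is sufficiently small.}
\end{equation}

\subsection{A parametrization of the domains}
Fix a chart. Extend $\eta$ to all $t\in\R$ by repeated even reflection, which preserves \eqref{hold} and \eqref{C}. We use the Dahlberg-Kenig-Ne\v cas-Stein regularization (see \cite{HL}). For a probability density $\varphi\in C_c^\infty((-1,1)^2)$ put
\[
\eta_*(t,\theta,\lambda)=\iint\varphi(t',\theta')\,\eta(t-\lambda^2t',\theta-\lambda\theta')\,dt'd\theta'.
\]
Write $I_\lambda=(t-\lambda^2,t+\lambda^2)$ and $J_\lambda=(\theta-\lambda,\theta+\lambda)$. Let $\beta(t,\theta,\lambda)^2$ be the infimum of the mean of $|\eta-l|^2$ over $I_\lambda\times J_\lambda$, where $l$ ranges over affine functions of arclength which do not depend on time. The first derivatives of $\eta_*$ in $(\theta,\lambda)$ are bounded. Subtracting $l$ and differentiating the kernel gives
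\begin{equation}\label{beta}
|\partial_t^i\nabla^j_{\theta,\lambda}\eta_*|\le C\lambda^{-2i-j}\beta\le C\lambda^{1+2\eps-2i-j},\qquad 2i+j\ge2.
\end{equation}

Choose a smooth $\chi:[0,L]\to[0,1]$, equal to $1$ near $0$ and to $0$ near $L$, with $\sup|\chi'|\sup|\eta|<1$. For small $\kappa>0$, the function $\zeta=d+\chi(d)\eta_*(t,\theta,\kappa d)$ satisfies $c\le\partial_d\zeta\le C$. Define
\[
r(t,\theta+d\nu(\theta))=\theta+\zeta(t,\theta,d)\nu(\theta)\quad(0<d<L),\qquad r(t,y)=y\quad(d(y)\ge L).
\]
Then $r$ is smooth in $\R\times\cO$, and $r(t,\cdot)$ extends to a $C^1$ diffeomorphism $\overline\cO\to\overline{\cO_t}$. By \eqref{beta},
\begin{equation}\label{rder}
|\partial_t^i\nabla^jr|\le Cd^{1+2\eps-2i-j},\qquad 2i+j\ge2.
\end{equation}
In particular $F=\nabla r$ is H\"older continuous, of order $\eps$ in $t$ and $2\eps$ in $y$. Set
\[
m=1+|\partial_tr|+|\nabla^2r|+d|\partial_t\nabla r|+d|\nabla^3r|\le Cd^{2\eps-1},\qquad d\mu=1_{\cO}\,m^2\,dy\,dt.
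\]

\begin{lemma}\label{carl}
Assume \eqref{C}. If $\rho$ is small, $|I|\le\rho^2$ and $Q$ is a square of side $R\ge\rho$, then $\mu(I\times Q)\le C\rho R$.
\end{lemma}
\begin{proof}
By \eqref{beta}, $m\le C(1+\lambda^{-2}\beta)$ with $\lambda=\kappa d$. Compare $\eta$ with its time average over $I_\lambda$ and apply Poincar\'e's inequality to this average. We get
\begin{align*}
\lambda^{-4}\beta^2\le{}& C\lambda^{-9}\int_{J_\lambda}\iint_{I_\lambda^2}|\eta(t',\theta')-\eta(t'',\theta')|^2\\
&+C\lambda^{-6}\int_{I_\lambda}\iint_{J_\lambda^2}|\partial_\theta\eta(t',\theta')-\partial_\theta\eta(t',\theta'')|^2.
\end{align*}
Integrate over $(t,\theta,\lambda)\in I\times J\times(0,\rho)$, where $|J|=\rho$, and use Fubini's theorem. The integration in $(t,\theta)$ contributes $C\lambda^3$. The integrals in $\lambda$ run over $2\lambda^2>|t'-t''|$ and $2\lambda>|\theta'-\theta''|$, and produce the kernels $|t'-t''|^{-5/2}$ and $|\theta'-\theta''|^{-2}$. By \eqref{C} on an enlarged rectangle, the set $I\times\{\theta\in J,\ d<\rho\}$ therefore has $\mu$-measure at most $C\rho^2$. At most $CR/\rho$ such sets cover the part of $I\times Q$ where $d<\rho$. The remaining part has measure at most $C\rho^2\int_{Q\cap\cO\cap\{d\ge\rho\}}d^{-2}\le C\rho R$.
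\end{proof}

\subsection{The Piola transformation}
Let $H_t=L^2_\sigma(\cO_t)$ and $V_t=H^1_{0,\sigma}(\cO_t)$ be the closures of $C^\infty_{c,\sigma}(\cO_t)$ in $L^2$ and $H^1$, and let $P_t$ be the Leray projection onto $H_t$. The corresponding spaces on $\cO$ are $H$ and $V$. Put
\[
\alpha=(\det F)^{-1},\qquad G=\alpha F,\qquad h=\alpha F^{\top}F,\qquad (h^{ij})=h^{-1},\qquad Dv=|\nabla v|+|v|/d.
\]
The Piola transformation $v=\widetilde u$ and its inverse $u=\overline v$ are defined by $u\circ r=Gv$. It maps $\nabla^\perp\psi$ to $\nabla^\perp(\psi\circ r)$ and $\nabla p$ to $h^{-1}\nabla(p\circ r)$. The chain rule gives $c\,Dv\le D(u\circ r)\le C\,Dv$ and
\begin{gather}
(\nabla u)\circ r=G(\nabla v)F^{-1}+O(d^{2\eps}Dv),\label{grad}\\
|\nabla^2u|\circ r\le C(|\nabla^2v|+mDv),\qquad |\nabla^2v|\le C(|\nabla^2u|\circ r+mDv).\label{hess}
\end{gather}
By Hardy's inequality, the transformation is an isomorphism on $L^p$ and on $W^{1,p}_0$ for $1<p<\infty$, uniformly in $t$. It maps $H_t$ onto $H$ and $V_t$ onto $V$. By density of $C^\infty_{c,\sigma}(\cO)$, a path $v$ is continuous in $V$ if and only if $\overline v$ is continuous in $H^1(\R^2)$.

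We also have
\[
\widetilde{\partial_tu}=\partial_tv+Mv,\qquad \widetilde{\Delta u}-Mv=\alpha h^{ij}\partial_i\partial_jv+Bv,
\]
where $Mv$ and $Bv$ are linear in $\nabla v$ and $v/d$. Their coefficients are $O(m)$, and by \eqref{rder} the time derivatives of the coefficients are $O(d^{2\eps-3})$. Hence
\begin{equation}\label{B}
|Mv|+|Bv|\le CmDv,\qquad |(B(t)-B(s))v|\le C|t-s|^{\eps/2}d^{\eps-1}Dv.
\end{equation}

For $w\in A_p$, let $L^p_{w,\sigma}$ consist of the $z\in L^p_w(\cO)$ with $\int z\cdot\nabla\xi=0$ for all $\xi\in C^1(\overline\cO)$. Let $\Pi_t$ be the projection onto this space along the fields $h(t)^{-1}\nabla q$, so that $\widetilde{P_tf}=\Pi_t\widetilde f$. By Proposition \ref{res} it is bounded, uniformly in $t$. It is H\"older continuous in $t$ of order $\eps$ in operator norm, because
\[
\Pi_t-\Pi_s=\Pi_t\,h(t)^{-1}(h(t)-h(s))(1-\Pi_s).
\]
If $v=\nabla^\perp\phi$, then $Mv=\nabla^\perp\Xi$ with $\Xi=-\nabla\phi\cdot F^{-1}\partial_tr$, and $D\Xi\le CmDv$. So if $mDv\in L^p_w$, then $\Xi\in W^{1,1}_0$ and $\Pi_tMv=Mv$. With
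\[
\cA_0(t)=\Pi_t\,\alpha h^{ij}\partial_i\partial_j,\qquad \cA(t)=\cA_0(t)+\Pi_tB(t),
\]
we obtain for such $v\in W^{2,p}_w$
\begin{equation}\label{AP}
\cA(t)v=\widetilde{P_t\Delta u}-Mv.
\end{equation}

\section{Statement of the main result}
Let $W=(W^l)_{l\ge1}$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. The coefficient $\sigma=(\sigma_l)_{l\ge1}$ is a Borel map on $\{(t,u):u\in V_t\}\subset[0,T]\times H^1(\R^2)$ with $\sigma_l(t,u)\in V_t$. We assume that, for some $\Lambda\in L^1(0,T)$ and all $u,u'\in V_t$,
\begin{align}
\sum_l\|\sigma_l(t,u)\|_{H^1}^2&\le\Lambda(t)(1+\|u\|_{H^1}^2),\label{s1}\\
\sum_l\|\sigma_l(t,u)-\sigma_l(t,u')\|_2^2&\le\Lambda(t)\|u-u'\|_2^2.\label{s2}
\end{align}
For an interval $I$, let $\mathbb S(I)$ be the set of $u\in C(I;H^1(\R^2))$ with $u(t)\in V_t$ for which the first of the following norms is finite:
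\[
\|u\|^2_{\mathbb S(I)}=\sup_I\|u\|^2_{H^1}+\int_I\|u\|^2_{H^2(\cO_t)}dt,\qquad
\|u\|^2_{\mathcal E(I)}=\sup_I\|u\|_2^2+\int_I\|\nabla u\|_2^2\,dt.
\]

\begin{definition}\label{sol}
An adapted process $u$ is a \emph{strong solution} of \eqref{ns} if
\begin{itemize}
\item[(i)] $u\in\mathbb S([0,T])$ a.s., $\E\|u\|^2_{\mathcal E([0,T])}<\infty$ and $u(0)=u_0$;
\item[(ii)] for every smooth divergence-free $\varphi$ with compact support in $\mathcal D_T$,
\begin{equation}\label{weak}
d(u,\varphi)=\big[(u,\partial_t\varphi)+(\Delta u+f,\varphi)\big]dt+\sum_l(g_l,\varphi)\,dW^l,
\end{equation}
where $f=-(u\cdot\nabla)u$ and $g=\sigma(t,u)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
For an admissible family $\{\cO_t\}_{t\in[0,T]}$ the following are equivalent.
\begin{itemize}
\item[(a)] For every $u_0\in V_0$ and every $\sigma$ satisfying \eqref{s1}--\eqref{s2}, equation \eqref{ns} has a unique strong solution.
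\item[(b)] For $u_0=0$ and every additive noise $g(t)\dot W^1$, where $g(t)\in V_t$ is deterministic and $\int_0^T\|g\|_{H^1}^2dt<\infty$, equation \eqref{ns} has a strong solution.
\item[(c)] Condition \eqref{C} holds.
\end{itemize}
\end{theorem}
\begin{proof}
Statement (b) is a special case of (a). The implication (c)$\Rightarrow$(a) is proved in Sections \ref{lin} and \ref{suff}, and (b)$\Rightarrow$(c) is proved in Section \ref{nec}.
\end{proof}

In particular, \eqref{C} does not depend on the charts. The next two statements are proved in Section \ref{exa}.

\begin{corollary}\label{cor}
Let the family be admissible.
\begin{itemize}
\item[(i)] If $\eta$ is H\"older continuous in $t$ of order greater than $3/4$, and $\partial_\theta\eta$ is H\"older continuous in $\theta$ of order greater than $1/2$, each uniformly in the other variable, then (a) holds.
\item[(ii)] For a translated unit disc, (a) is equivalent to \eqref{disc}. For a fixed domain, (a) is equivalent to $\eta\in H^{3/2}(\Gamma)$.
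\item[(iii)] Statement (b) fails for a disc translated along a suitable $C^{3/4}$ path, and for a suitable fixed $C^{1,1/2}$ domain.
\end{itemize}
\end{corollary}

\begin{proposition}\label{zero}
Replace \eqref{hold} by the assumption that $\eta$ is Lipschitz in $\theta$ and $1/2$-H\"older in $t$. Then neither of (a) and (c) implies the other.
\end{proposition}

\begin{remark}
The domains of \cite{CPZ} have charts with $\eta\in C^2$, and on them Definition \ref{sol} agrees with the definition used there. Conditions \eqref{s1}--\eqref{s2} are two of the three noise conditions of \cite{CPZ}. Hence Corollary \ref{cor}(i) contains the main theorem of that paper.
\end{remark}

\section{The linear equation on small time intervals}\label{lin}
We work in one chart and use the norms
\begin{gather*}
\|v\|^2_{\mathbb Z(I)}=\int_I\|v\|^2_{H^2(\cO)}dt+\int_{I\times\cO}\big(|\nabla v|^2+|v|^2/d^2\big)d\mu,\\
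\|v\|_{\mathbb X(I)}=\sup_I\|v\|_V+\|v\|_{\mathbb Z(I)},\qquad
\|v\|_{\mathbb Y(I)}=\sup_I\|v\|_V+\|\nabla v\|_{L^4(I\times\cO)}.
\end{gather*}
By Ladyzhenskaya's inequality and \eqref{hess}, $\|v\|_{\mathbb Y}+\|\overline v\|_{\mathbb S}\le C\|v\|_{\mathbb X}$. The aim of this section is the following result.

\begin{proposition}\label{linear}
Assume \eqref{C}. There is $\rho_0>0$ with the following property. Let $I=[s_0,s_1]\subset[t_0,t_1]$ with $|I|\le\rho_0^2$, and let $v_0\in L^2(\Omega,\mathcal F_{s_0};V)$. Let $f\in L^2(\Omega\times I;L^4)$ and $g\in L^2(\Omega\times I;\ell^2(V))$ be progressively measurable. Then
\begin{equation}\label{lineq}
dv=(\cA v+\Pi f)\,dt+g\,dW,\qquad v(s_0)=v_0,
\end{equation}
has a unique adapted solution with paths in $C(I;V)\cap\mathbb Z(I)$, and
\[
\E\|v\|^2_{\mathbb X(I)}\le C\,\E\Big[\|v_0\|_V^2+\int_I\big(\|f\|_4^2+\|g\|^2_{\ell^2(V)}\big)dt\Big],
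\]
with $C$ independent of $I$.
\end{proposition}

The proof is completed in Subsection \ref{pf}. The first three subsections do not use \eqref{C}, and they will be needed again in Section \ref{nec}.

\subsection{The evolution family in weighted spaces}
For small $\rho>0$ put $k=\min(d/\rho,1)^{\eps-1}$. This is an $A_1$ weight, uniformly in $\rho$, and
\begin{equation}\label{kmean}
\text{the mean of $k$ over a disc of radius $\lambda\le\rho$ is at most }C(\lambda/\rho)^{\eps-1}.
\end{equation}
Let $p\ge2$ and let $\omega$ be a weight with
\begin{equation}\label{om}
[\omega]_{A_p}\le K,\qquad \omega(y)\le K\omega(y')\ \text{ for }|y-y'|\le\rho.
\end{equation}
Then $w=k^{1-p}\omega$ has $[w]_{A_p}\le C_K$. Indeed, on discs of radius at most $\rho$ the factor $\omega$ is comparable to a constant. On larger discs we use $w\le\omega$, and we remove $k$ from $w^{-1/(p-1)}=k\omega^{-1/(p-1)}$ by covering with discs of radius $\rho$ and using \eqref{kmean}. Set
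\begin{gather*}
X_0=L^p_{w,\sigma},\qquad X_1=\{v\in W^{2,p}_w(\cO):\Div v=0,\ v|_\Gamma=0\},\\
\|v\|_{X_1}=\|\Phi v\|_{p,w},\qquad \Phi v=|v|+\rho|\nabla v|+\rho^2|\nabla^2v|.
\end{gather*}
Constants below may depend on $p$ and $K$, but not on $\rho$ or otherwise on $\omega$.

On a normal segment $\{0<d<\rho\}$ we have $\int k\le C\rho$, and hence, by H\"older's inequality,
\[
\rho^2\sup Dv\le C\int\Phi v\le C\rho^{1-1/p}\Big(\int(\Phi v)^pk^{1-p}\Big)^{1/p}.
\]
Since $k^pw=k\omega$, and since $\rho kDv\le\Phi v$ where $d\ge\rho$, it follows that
\begin{equation}\label{hardy}
\rho\|kDv\|_{p,w}\le C\|v\|_{X_1}.
\end{equation}
As $m\le Cd^{\eps-1}\le C\rho^{\eps-1}k$, we deduce from \eqref{B} that for $|t-s|\le1$
\[
\rho^2\|\Pi_tBv\|_{X_0}\le C\rho^\eps\|v\|_{X_1},\qquad
\rho^2\|(\cA(t)-\cA(s))v\|_{X_0}\le C|t-s|^{\eps/2}\|v\|_{X_1}.
\]
We now apply Proposition \ref{res}, the interpolation inequality $\rho|\nabla v|\le C\mathcal M(|v|+\rho^2|\nabla^2v|)$ and a Neumann series. They show that for $\rho\le\rho_0(p,K)$ and $\operatorname{Re}\lambda\ge1$, the operator $\lambda-\rho^2\cA(t):X_1\to X_0$ is invertible, with
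\[
|\lambda|\|v\|_{X_0}+\|v\|_{X_1}\le C\|(\lambda-\rho^2\cA(t))v\|_{X_0}.
\]
Since $X_0$ is reflexive, this also implies that $X_1$ is dense in $X_0$.

A constant dense domain, this resolvent bound and H\"older continuity in time are the hypotheses of the Sobolevskii-Tanabe theorem \cite[Theorem 5.6.1]{P}. Applied in the time variable $t/\rho^2$, it gives an evolution family $U(t,s)$ with $\partial_tU=\cA(t)U$ for $t>s$ and $\partial_sU=-U\cA(s)$ on $X_1$, such that for $0<t-s\le\rho^2$
\begin{equation}\label{U}
\|U(t,s)f\|_{X_0}+\frac{t-s}{\rho^2}\|U(t,s)f\|_{X_1}\le C\|f\|_{X_0},\qquad \|U(t,s)f\|_{X_1}\le C\|f\|_{X_1}.
\end{equation}
The same holds for $\cA_0$. We shall use only $p\in\{2,4,p_*\}$, where $p_*=8/\eps$, and one value of $K$. So $\rho_0$ can be fixed.

Let $X_0^\circ,X_1^\circ$ be the spaces for $p=2$, $\omega=1$, $\rho=\rho_0$. Since $\|f\|^p_{p,w}=\int|f/k|^pk\omega$ and $k\in L^1(\cO)$, all the other spaces embed in these. Differentiating $U(t,\cdot)v(\cdot)$ shows that a solution $v\in H^1(I;X_0^\circ)\cap L^2(I;X_1^\circ)$ of $v'=\cA v+\Pi f$ is given by
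\begin{equation}\label{duh}
v(t)=U(t,s_0)v(s_0)+\cK f(t),\qquad \cK f(t)=\int_{s_0}^tU(t,s)\Pi_sf(s)\,ds.
\end{equation}
In particular, the families $U$ in the different spaces agree, and solutions of \eqref{lineq} are unique.

\subsection{Equivalence of solutions}
The argument for \eqref{hardy}, with $(\nabla u)\circ r$ in place of $\nabla v$, together with \eqref{hess}, gives
\[
\|\widetilde u\|_{X_1^\circ}\le C\|u\|_{H^2(\cO_t)},\qquad u\in V_t\cap H^2(\cO_t).
\]

\begin{lemma}\label{equiv}
Let $u$ be adapted with paths in $\mathbb S(I)$. Let $f(t)\in L^2(\cO_t)$ and $g(t)\in\ell^2(H_t)$ be progressively measurable and a.s.\ square integrable on $I$. The following are equivalent:
\begin{itemize}
\item[(i)] \eqref{weak} holds on $I$ for all test fields;
\item[(ii)] $du=P_t(\Delta u+f)\,dt+g\,dW$ in $L^2(\R^2)$;
\item[(iii)] $v=\widetilde u$ satisfies $dv=(\cA v+\Pi\widetilde f\,)\,dt+\widetilde g\,dW$ in $X_0^\circ$.
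\end{itemize}
In this case
\begin{equation}\label{ito}
d\|u\|_2^2+2\|\nabla u\|_2^2\,dt=\Big(2(f,u)+\sum_l\|g_l\|_2^2\Big)dt+2\sum_l(g_l,u)\,dW^l.
\end{equation}
\end{lemma}
\begin{proof}
The map $r$ is smooth in the interior. So by \eqref{AP}, (iii) says exactly that (ii) holds when tested with smooth fields compactly supported in $\mathcal D_T$. Thus (ii)$\Rightarrow$(iii)$\Rightarrow$(i). Identity \eqref{ito} follows from (ii) by It\^o's formula in $L^2(\R^2)$.

Assume (i), and fix $\varphi\in C_c^\infty(\R^2;\R^2)$ and $p=p_*$. Divide $I$ by points $s_i$ with spacing $\tau$, and put $\delta=C\tau^{1/2+\eps}$ with $C$ large. On $\cO_{s_i}$ write $\varphi=\nabla^\perp\psi_i+\nabla q_i$, where $\psi_i$ is constant on each boundary component. By Proposition \ref{res} both terms are bounded in $L^p$. Extend $q_i$ boundedly to $W^{1,p}(\R^2)$.

Near each boundary component, cut off the difference between $\psi_i$ and its boundary value at distance $\delta$. By Hardy's inequality this gives a divergence-free field $\varphi_i$ such that $e_i=\varphi-\varphi_i-\nabla q_i$ is bounded in $L^p$, uniformly in $\tau$. For $|t-s_i|\le\tau$, the field $\varphi_i$ has compact support in $\cO_t$, and $e_i|_{\cO_t}$ is supported within distance $C\delta$ of $\partial\cO_t$. For such $t$ and $z\in H_t$ we therefore have $(z,\varphi_i)=(z,\varphi)-(z,e_i)$ and
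\[
|(z,e_i)|\le C\delta^{1/2-1/p}\|z\|_2,\qquad
|(u(t),e_i)|\le C\delta^{2-2/p}\|\nabla u(t)\|_p\le C\delta^{2-2/p}\|u(t)\|_{H^2(\cO_t)}.
\]
Let $(\chi_i)$ be a smooth partition of unity on $I$, with $\chi_i$ supported in $|t-s_i|\le\tau$ and $|\chi_i'|\le C/\tau$. By mollification, $\sum\chi_i\varphi_i$ may be used in \eqref{weak}. Since $\sum\chi_i'=0$, the term containing its time derivative is bounded by $C\tau^{-1}\delta^{2-2/p}\int_I\|u\|_{H^2}dt$. This tends to zero with $\tau$, because $(1+2\eps)(1-1/p)>1$. The other terms converge in probability to those of (ii) tested with $\varphi$.
\end{proof}

\subsection{Local estimates for the gradient}
Let $\mathcal Q_\rho$ be the set of squares of a grid of mesh $\rho$ which meet $\cO$. Suprema over $Q$ are taken over $Q\cap\cO$. If $d\ge\rho$ on $2Q$, put $Q^*=2Q$. Otherwise let $Q^*\supset2Q\cap\cO$ be a set $\{\theta\in J,\ 0<d<C\rho\}$ with $|J|=C\rho$. These sets have bounded overlap. For a time interval $I$ set
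\[
a_Q(v)=\rho\sup_{I\times Q}Dv+\rho^{1+\eps/2}\sup_{(t,y),(t',y')\in I\times Q}\frac{|\nabla v(t,y)-\nabla v(t',y')|}{(|t-t'|^{1/2}+|y-y'|)^{\eps/2}}.
\]

\begin{lemma}\label{emb}
Let $v$ vanish on $\Gamma$.
\begin{itemize}
\item[(i)] For $p\ge2$, $\ \rho^2\sup_Q|v|^p\le C\int_{Q^*}(\Phi v)^pk^{1-p}$.
\item[(ii)] For $p=p_*$ and $\rho^2/2\le|I|\le\rho^2$, $\ \rho^4a_Q(v)^p\le C\int_I\int_{Q^*}(\Phi v+\rho^2|\partial_tv|)^pk^{1-p}$.
\item[(iii)] There is $\vartheta>0$ such that $\|v\|_2+\rho^{1+\vartheta}\|v\|_{H^{1+\vartheta}(\cO)}\le C\|v\|_{X_1}$ for $p=2$, $\omega=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Use the coordinates $(\theta,d)$ near $\Gamma$ and rescale to $\rho=1$. Part (i) follows from the planar embedding $W^{2,1}\subset L^\infty$, H\"older's inequality and \eqref{kmean}.

For (ii), put $\Psi=\Phi v+|\partial_tv|$. By the parabolic Poincar\'e inequality, the mean oscillation of $\nabla v$ on a box with sides $\lambda^2,\lambda,\lambda$ in $I\times Q^*$ is at most $C\lambda$ times the mean of $\Psi$. By H\"older's inequality and \eqref{kmean}, this is at most
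\[
C\lambda\cdot\lambda^{\eps-1}\lambda^{-4/p}\Big(\iint\Psi^pk^{1-p}\Big)^{1/p}.
\]
Since $\eps-4/p=\eps/2$, Campanato's criterion bounds the H\"older norm of $\nabla v$. The bound on $|v|/d$ follows from (i)'s analogue for this norm in the interior, and from $v|_\Gamma=0$ near the boundary. Explicitly, in the interior the spatial mean of $v$ is bounded by $C\iint\Psi$, and its oscillation by $C\sup|\nabla v|$.

For (iii), H\"older's inequality gives $\|\Phi v\|_{L^s(Q^*)}\le C\|k^{-1/2}\Phi v\|_{L^2(Q^*)}$ for $s>1$ close to $1$, and $W^{2,s}\subset H^{1+\vartheta}$ for small $\vartheta$. Scale back and sum over $Q$. In the Gagliardo seminorm of $\nabla v$, pairs of points at distance at least $\rho/2$ contribute at most $C\rho^{-2\vartheta}\|\nabla v\|_2^2$.
\end{proof}

The next lemma is the key estimate. Write $|f|_\rho=\sum_{n=0}^4\rho^{n-1}\|\nabla^nf\|_2$.

\begin{lemma}\label{key}
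Let $\rho\le\rho_0$, $s\in\R$ and $v=U(\cdot,s)f$.
\begin{itemize}
\item[(i)] If $q\in\{2,4\}$, $f\in H\cap L^q$ and $I=[s+\rho^2/4,s+\rho^2]$, then $\sum_{Q\in\mathcal Q_\rho}\rho^2a_Q(v)^q\le C\|f\|_q^q$.
\item[(ii)] If $f\in V\cap H^4$ and $I=[s,s+\rho^2]$, then $\sum_{Q\in\mathcal Q_\rho}a_Q(v)^2\le C|f|_\rho^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $f_1=v(s+\rho^2/8)$ and $\gamma=\sum_Q1_Q\sup_Q|f_1|$. We may assume $\gamma\ne0$. By \eqref{U} with $p=q$ and $\omega=1$, and by Lemma \ref{emb}(i), $\|\gamma\|_q\le C\|f\|_q$. Put
\[
\Theta=(\mathcal M\gamma^{3/2})^{2/3}.
\]
Then $|f_1|\le\Theta$ and $\|\Theta\|_q\le C\|f\|_q$. By the Coifman-Rochberg theorem \cite{CR}, $[\Theta]_{A_1}$ is bounded by an absolute constant. Since $\gamma$ is constant on grid squares, the values of $\Theta$ at points within distance $\rho$ are comparable. Hence, for $p=p_*$, the weight $\omega=\Theta^{q-p}$ satisfies \eqref{om} with $K$ depending only on $p$.

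For this weight $\|f_1\|^p_{X_0}\le\|\Theta\|_q^q$. By \eqref{U} and the equation,
\[
\|v(t)\|^p_{X_1}+\|\rho^2\partial_tv(t)\|^p_{X_0}\le C\|\Theta\|_q^q,\qquad t\in I.
\]
With $\Theta_Q=\inf_Q\Theta$, Lemma \ref{emb}(ii) gives $\sum_Q\rho^2a_Q^p\Theta_Q^{q-p}\le C\|\Theta\|_q^q$. We conclude by the inequality $a_Q^q\le\Theta_Q^q+a_Q^p\Theta_Q^{q-p}$.

(ii) Take $q=2$ and $\gamma=\sum_Q1_Q\sup_Q\Phi f$. By the Sobolev embedding on $Q^*$, $\|\gamma\|_2\le C\rho|f|_\rho$. With $\Theta$ and $\omega$ as above, $\|f\|^p_{X_1}\le\|\Theta\|_2^2$. Now repeat the argument, using the second bound in \eqref{U}.
\end{proof}

Since $\ell^q\subset\ell^{q_1}$, part (i) gives, for $q\in\{2,4\}$, $q\le q_1\le\infty$ and $0<t-s\le\rho_0^2$,
\begin{equation}\label{smooth}
\|DU(t,s)f\|_{q_1}\le C(t-s)^{-1/2-1/q+1/q_1}\|f\|_q.
\end{equation}

For data in $V$ we use a dyadic decomposition. For $i\ge0$ put $\rho_i=2^{-i}\rho_0$ and $I_i(s)=(s+\rho_i^2/4,s+\rho_i^2]$. Let $A$ be the positive Stokes operator on the smooth domain $\cO$. Write $f=\sum_{j\ge0}f^j$, where $f^j$ is the spectral projection of $f$ onto $(\rho_{j-1}^{-2},\rho_j^{-2}]$ for $j\ge1$, and onto $[0,\rho_0^{-2}]$ for $j=0$. By elliptic regularity, $|f^j|_{\rho_j}\le C\|f^j\|_V$. The numbers
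\[
b_i(f)=\sum_j2^{-|i-j|/2}\|f^j\|_V
\]
satisfy $\sum_ib_i(f)^2\le C\|f\|_V^2$. In particular, $b_i\to0$ uniformly on compact subsets of $V$. Apply Lemma \ref{key}(i) at scale $\rho_i$ to the terms with $j\ge i$, and Lemma \ref{key}(ii) at scale $\rho_j$ to those with $j<i$. This gives
\begin{equation}\label{Vdata}
\rho_i\|DU(t,s)f\|_\infty+\rho_i^{1/2}\|DU(t,s)f\|_4\le Cb_i(f),\qquad t\in I_i(s).
\end{equation}

\begin{lemma}\label{Y}
If $I=[s_0,s_1]$ and $|I|\le\rho_0^2$, then $\|\cK f\|_{\mathbb Y(I)}\le C\|f\|_{L^2(I;L^2)}$.
\end{lemma}
\begin{proof}
The $L^4$ bound follows from \eqref{smooth} with $(q,q_1)=(2,4)$ and the Hardy-Littlewood-Sobolev inequality in time. Next, write $\cK f=\sum_iz_i$, where $z_i(t)$ is the integral over those $s$ for which $t\in I_i(s)$. Fix $t$, and let $c_i$ be the $L^2L^2$ norm of $f$ over these $s$. By \eqref{U} and Lemma \ref{emb}(iii),
\[
\rho_i^{-1}\|z_i(t)\|_2+\rho_i^{\vartheta}\|z_i(t)\|_{H^{1+\vartheta}}\le Cc_i.
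\]
Since $H^1=(L^2,H^{1+\vartheta})_{1/(1+\vartheta),2}$, we obtain $\|\cK f(t)\|_V^2\le C\sum_ic_i^2$.
\end{proof}

\subsection{Proof of Proposition \ref{linear}}\label{pf}
\emph{Step 1: estimates in $L^2(\mu)$.} Let $f\in V$, and split it as in the proof of \eqref{Vdata}. By Lemma \ref{carl}, $\mu(I_i(s)\times Q)\le C\rho_i\rho_j$ for $Q\in\mathcal Q_{\rho_j}$ and $j\le i$. So Lemma \ref{key} gives
\[
\int_{I_i(s)\times\cO}(DU(\cdot,s)f^j)^2d\mu\le C\|f^j\|_V^2\cdot
\begin{cases}(\rho_j/\rho_i)^2,&j\ge i,\\ \rho_i/\rho_j,&j<i.\end{cases}
\]
Consequently
\begin{equation}\label{mu1}
\int_{(s,s+\rho_0^2]\times\cO}(DU(\cdot,s)f)^2d\mu\le C\sum_ib_i(f)^2\le C\|f\|_V^2.
\end{equation}

Now let $f\in L^2(I;L^4)$, and let $z_i$ be as in Lemma \ref{Y}. By Lemmas \ref{carl} and \ref{key}(i), the $L^4(\mu)$ norm of $DU(\cdot,s)\Pi_sf(s)$ on $I_i(s)\times\cO$ is at most $C\rho_i^{-1}\|f(s)\|_4$. This set has $\mu$-measure at most $C\rho_i$. The Cauchy-Schwarz inequality in $s$ therefore gives
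\[
\int_{I\times\cO}(Dz_i)^2d\mu\le C\rho_i^2\cdot\rho_i^{1/2}\rho_i^{-2}\int_I\|f\|_4^2\,ds.
\]
Summing the square roots, we get
\begin{equation}\label{mu2}
\|D\cK f\|_{L^2(I\times\cO,\mu)}\le C\|f\|_{L^2(I;L^4)}.
\end{equation}

\emph{Step 2: the deterministic equation.} By Proposition \ref{res} with $p=2$ and $w=1$, each $\cA_0(t)$ generates an analytic semigroup on $H$ with domain $H^2\cap V$. On a Hilbert space this implies maximal $L^2$ regularity, with constants depending only on the resolvent bounds \cite{dS}. Decrease $\rho_0$ so that $\cA_0(t)-\cA_0(s_0)$ is a small perturbation on $I$, and lift the initial value by $e^{-(t-s_0)A}v_0$. We find that for $v_0\in V$ and $f_0\in L^2(I;H)$, the problem $\hat v'=\cA_0\hat v+f_0$, $\hat v(s_0)=v_0$, has a solution with
\[
\|\hat v\|_{H^1(I;H)\cap L^2(I;H^2)}\le C(\|v_0\|_V+\|f_0\|_{L^2(I;H)}).
\]

Let $v=U(\cdot,s_0)v_0+\cK f$, where at first $f$ is H\"older continuous in time. Then $v$ is a classical solution in $X_0^\circ$ for $t>s_0$ \cite[Theorem 5.7.1]{P}. By Step 1 and \eqref{B}, $f_0=\Pi(f+Bv)$ lies in $L^2(I;H)$. Uniqueness for $\cA_0$ in $X_0^\circ$ gives $v=\hat v$. By density, for every $f\in L^2(I;L^4)$ the function $v$ solves $v'=\cA v+\Pi f$ in $H$, and
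\begin{equation}\label{det}
\|v\|_{\mathbb Z(I)}\le C(\|v_0\|_V+\|f\|_{L^2(I;L^4)}).
\end{equation}

\emph{Step 3: the stochastic convolution.} By \eqref{det}, the maps $T_se=1_{(s,s_1]}U(\cdot,s)e$ are uniformly bounded from $V$ to the Hilbert space $\mathbb Z(I)$. By It\^o's isometry, $z=\int_IT_sg(s)\,dW_s$ satisfies
\[
\E\|z\|^2_{\mathbb Z(I)}\le C\,\E\int_I\|g\|^2_{\ell^2(V)}ds,
\]
and its restriction to $[s_0,t]$ is $\mathcal F_t$-measurable. The operator $v\mapsto v-\int_{s_0}^\cdot\cA v$ is bounded from $\mathbb Z(I)$ to $L^2(I;H)$, and it maps $T_se$ to $1_{(s,s_1]}e$. Hence $z-\int_{s_0}^\cdot\cA z=\int_{s_0}^\cdot g\,dW$.

Thus $v=U(\cdot,s_0)v_0+\cK f+z$ solves \eqref{lineq}, and its drift lies in $L^2(\Omega\times I;H)$. It\^o's formula for the Gelfand triplet $H^2\cap V\subset V\subset H$ \cite[Theorem 4.2.5]{LR} gives a version which is continuous in $V$. Together with the Burkholder-Davis-Gundy inequality, it also gives the bound on $\E\sup_I\|v\|_V^2$. \qed

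\section{Well-posedness of the stochastic Navier-Stokes equation}\label{suff}
\subsection{Uniqueness}
This subsection does not use \eqref{C}. Let $u,u'$ have paths in $\mathbb S$ and solve \eqref{ns} from time $s_0$ up to a stopping time $\tau$. Let their noise coefficients be $\sigma$ and $\sigma+g$, where $g$ is deterministic. Suppose that $u(s_0)=u'(s_0)$ on an event $\Omega_0\in\mathcal F_{s_0}$. For $e=u-u'$,
\[
|((u\cdot\nabla)u-(u'\cdot\nabla)u',e)|=|((e\cdot\nabla)e,u)|\le\|\nabla e\|_2^2+C\|u\|_4^4\|e\|_2^2.
\]
So \eqref{ito}, \eqref{s2} and localization yield
\begin{equation}\label{stab}
\E\Big[1_{\Omega_0}\exp\Big(-C\int_{s_0}^\tau(\|u\|_4^4+\Lambda)\,dt\Big)\|e(\tau)\|_2^2\Big]\le2\int_{s_0}^T\sum_l\|g_l\|_2^2\,dt.
\end{equation}
With $g=0$ this proves uniqueness, also up to stopping times and on $\Omega_0$.

\subsection{The modified equation on small time intervals}
Assume \eqref{C}. Let $I=[s_0,s_1]$ be as in Proposition \ref{linear}, and let $v_0\in L^2(\Omega,\mathcal F_{s_0};V)$. We replace $(u\cdot\nabla)u$ by $\mathcal B_N(u)=\Div\mathcal T_N(u)$, where
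\[
\mathcal T_N(u)=\Big(1\wedge\frac N{\|u\|_8}\Big)u\otimes u.
\]
Writing $v=\widetilde u$, we have
\begin{gather*}
\|\mathcal B_N(u)\|_4\le N\|\nabla u\|_8\le C_N\|v\|_V^{1/4}\|v\|_{H^2}^{3/4},\\
\|\mathcal T_N(u)-\mathcal T_N(u')\|_4\le3N\|u-u'\|_8\le C_N\|u-u'\|_2^{1/4}\|\nabla(u-u')\|_2^{3/4}.
\end{gather*}

Let $I'=[s_0,s']\subset I$. Given a progressive $u$ with $\E\|\widetilde u\|^2_{\mathbb X(I')}<\infty$, solve \eqref{lineq} with the Piola transforms of $-\mathcal B_N(u)$ and $\sigma(\cdot,u)$ as data. Let $\Psi(u)$ be the inverse transform of the solution. Put $\delta=C_N|I'|^{1/4}+C\int_{I'}\Lambda$. Proposition \ref{linear} with \eqref{s1}, and \eqref{ito} with \eqref{s2}, give respectively
\begin{gather*}
\E\|\widetilde{\Psi(u)}\|^2_{\mathbb X(I')}\le C\,\E\|v_0\|_V^2+\delta\big(1+\E\|\widetilde u\|^2_{\mathbb X(I')}\big),\\
\E\|\Psi(u)-\Psi(u')\|^2_{\mathcal E(I')}\le\delta\,\E\|u-u'\|^2_{\mathcal E(I')}.
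\end{gather*}
If $\delta\le1/2$, the iterates $\Psi^n(0)$ are bounded in the first norm and converge in the second. By lower semicontinuity their limit $u$ has finite first norm. Hence $\Psi(u)$ is defined and equals $u$. In particular $\widetilde u$ is continuous in $V$. After finitely many such steps we obtain a solution $u^N$ of the modified equation on $I$, with $\E\|\widetilde{u^N}\|^2_{\mathbb X(I)}<\infty$.

\subsection{Removal of the cut-off}
Since $(\mathcal B_N(u),u)=0$ and $\sigma$ has linear growth in $L^2$, identity \eqref{ito} and the Burkholder-Davis-Gundy and Gronwall inequalities give $\sup_N\E\|u^N\|^2_{\mathcal E(I)}<\infty$. Let $\tau_R$ be the first time at which $\int_{s_0}^t\|u^N\|_4^4=R$, or $s_1$ if there is none. By Ladyzhenskaya's inequality, $\PP(\tau_R<s_1)\le CR^{-1/2}$.

Write $v=\widetilde{u^N}=z-\cK\widetilde{\mathcal B_N(u^N)}$, where $z$ solves \eqref{lineq} with $f=0$ and the same noise as $v$. By Lemma \ref{Y}, for $s_0\le t'\le t\le\tau_R$,
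\[
\|v\|_{\mathbb Y([s_0,t])}\le\|z\|_{\mathbb Y([s_0,t])}+CR^{1/4}\|v\|_{\mathbb Y([s_0,t'])}
+C\Big(\int_{t'}^t\|u^N\|_4^4\Big)^{1/4}\|v\|_{\mathbb Y([s_0,t])}.
\]
For each path, divide $[s_0,t]$ into at most $1+CR$ intervals on which the last coefficient is at most $1/2$. By induction,
\[
\|v\|_{\mathbb Y([s_0,t])}\le C_R\|z\|_{\mathbb Y([s_0,t])},\qquad t\le\tau_R.
\]
Put $\phi(t)=\E\|v\|^2_{\mathbb Y([s_0,t\wedge\tau_R])}$. Proposition \ref{linear}, with the noise stopped at $t\wedge\tau_R$, gives
\[
\phi(t)\le C_R\Big(\E\|v_0\|_V^2+\int_{s_0}^t\Lambda(s)(1+\phi(s))\,ds\Big).
\]
By Gronwall's inequality $\phi(s_1)$ is bounded independently of $N$. Therefore
\[
\PP\big(\sup_I\|u^N\|_8\ge N\big)\le CR^{-1/2}+C_RN^{-2}.
\]
Since $R$ is arbitrary, this probability tends to zero as $N\to\infty$. By uniqueness up to stopping times, $u^{N'}=u^N$ on the event $\{\sup_I\|u^N\|_8<N\}$ whenever $N'\ge N$. Hence the sequence $u^N$ is a.s.\ eventually constant. Its limit has paths in $\mathbb S(I)$ and solves \eqref{ns} on $I$.

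\subsection{The whole interval $[0,T]$}
If $v_0$ is only an $\mathcal F_{s_0}$-measurable $V$-valued random variable, solve the equation from $v_01_{\{\|v_0\|_V\le n\}}$. By \eqref{stab} these solutions are consistent, so they define a solution from $v_0$. The interval $[0,T]$ is a finite union of intervals to which Proposition \ref{linear} applies. Solving on them successively gives a solution with paths in $\mathbb S([0,T])$. The moment bound in Definition \ref{sol} follows from \eqref{ito} by localization, as for $u^N$. This proves (c)$\Rightarrow$(a).

\section{Necessity of the condition (C)}\label{nec}
Assume (b), and suppose that \eqref{C} fails in a chart on $[t_0,t_1]$. Then there are $\ell_n\to0$, intervals $[s_n,s_n+\ell_n^2]\subset[t_0,t_1]$ and arcs $J_n$ of length $\ell_n$ along which \eqref{C} is violated with constants tending to infinity. By monotone convergence we can choose $0<\tau_n\le\ell_n^2/2$ so that
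\begin{equation}\label{bad}
\ell_n^{-2}[\eta]^2_{I_n'\times J_n}\to\infty,\qquad I_n'=[s_n+\tau_n,s_n+\ell_n^2].
\end{equation}
Let $\theta_n$ be the midpoint of $J_n$ and put $\nu_n=\nu(\theta_n)$.

\medskip\noindent
\emph{Step 1: a bound on a ball of noises.} For $g\in\mathcal G=L^2(t_0,t_1;V)$, let $u^g$ be the strong solution with $u_0=0$ and noise $1_{[t_0,t_1]}\overline g\,\dot W^1$. Put
\[
\mathcal G_R=\{g:\PP(\|u^g\|_{\mathbb S([0,T])}\le R)\ge3/4\},\qquad R\in\mathbb N.
\]
These sets cover $\mathcal G$. If $g_i\to g$, then \eqref{stab}, applied at hitting times, shows that $u^{g_i}\to u^g$ in $C([0,T];L^2)$ in probability. The $\mathbb S$ norm is lower semicontinuous for convergence in this space, so $\mathcal G_R$ is closed. By Baire's theorem, some $\mathcal G_R$ contains a ball with centre $g^0$.

Let $v^0$ be the Piola transform of $u^{g^0}$. By uniqueness every $u^g$ vanishes at $t_0$. We extend transformed solutions and noises by zero to $t<t_0$, where the transformed equation then holds trivially.

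\medskip\noindent
\emph{Step 2: a burst of noise.} Let $\rho=b\ell_n$, where the constant $b\ge4$ will be fixed in Step 3, and let $n$ be large. Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and put
\[
e_n=\nabla^\perp\Big(\chi\Big(\frac{y-\theta_n}\rho\Big)\frac{d^2}{2\rho}\Big),\qquad E_n(t)=U(t,s_n)e_n.
\]
Then $e_n\in V$ and $|e_n|_\rho\le C$. On the set $S_n=\{\theta\in J_n,\ 0<d<\ell_n\}$ we have $\rho\nabla e_n=\nu_n^\perp\otimes\nu_n+O(\ell_n)$. By Lemma \ref{key}(ii), for $0\le t-s_n\le\ell_n^2$,
\begin{equation}\label{En}
\|E_n(t)\|_V+\rho^{1/2}\|DE_n(t)\|_4\le C,\qquad \rho\|\nabla E_n(t)-\nabla e_n\|_\infty\le Cb^{-\eps/2},
\end{equation}
with $C$ independent of $b$. Put $s_n^\pm=s_n\pm\ell_n^2$ and
\[
g^n=g^0\,1_{\R\setminus[s_n^-,s_n^+]}+\delta\tau_n^{-1/2}1_{[s_n,s_n+\tau_n]}E_n.
\]
For a small fixed $\delta>0$ and all large $n$, $g^n$ belongs to $\mathcal G_R$.

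Write $u=u^{g^n}$ and $v=\widetilde u$. By uniqueness, $v(s_n^-)=v^0(s_n^-)$. Let
\[
\xi_n(t)=\tau_n^{-1/2}\big(W^1_{t\wedge(s_n+\tau_n)}-W^1_{s_n}\big)\quad(t\ge s_n),
\]
and set $\xi_nE_n=0$ for $t<s_n$. Since $d(\xi_nE_n)=\cA(\xi_nE_n)\,dt+E_n\,d\xi_n$, Lemma \ref{equiv} and \eqref{duh} give, on $[s_n^-,s_n^+]$,
\begin{equation}\label{three}
v=U(\cdot,s_n^-)v^0(s_n^-)+\delta\xi_nE_n-z,\qquad z=\cK\widetilde{(u\cdot\nabla)u},
\end{equation}
where the integral $\cK$ starts at $s_n^-$.

For a large absolute constant $C_0$, the event
\[
\|u^{g^n}\|_{\mathbb S([0,T])}\le R,\qquad\sup|\xi_n|\le C_0,\qquad|\xi_n(s_n^+)|\ge1/C_0
\]
has probability at least $1/2$. So infinitely many of these events occur with positive probability. Fix a sample point for which this happens and for which all the above identities hold, and pass to the corresponding subsequence.

\medskip\noindent
\emph{Step 3: the shear at the wall.} We show that the middle term of \eqref{three} dominates on $I_n'$. The path $v^0$ has compact range in $V$. By \eqref{Vdata},
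\[
\sup_{t\in I_n'}\|DU(t,s_n^-)v^0(s_n^-)\|_\infty=o(1/\ell_n).
\]
To estimate $z$, note that by the Gagliardo-Nirenberg inequality
\[
\|(u\cdot\nabla)u\|_4\le C\|u\|_4^{1/2}\|\nabla u\|_4^{3/2}\le C_R\|\nabla u\|_4^{3/2},\qquad\int\|\nabla u\|_4^4\,dt\le C_R.
\]
So $(u\cdot\nabla)u$ is bounded in $L^{8/3}_tL^4_x$, and \eqref{smooth} with $q=q_1=4$ gives $\|Dz(t)\|_4\le C_R$. Inserting this, \eqref{Vdata} and \eqref{En} in \eqref{three}, we get $\|\nabla u(t)\|_4\le C_R(t-s_n^-)^{-1/4}$. Now \eqref{smooth} with $(q,q_1)=(4,\infty)$ gives, for $t\in I_n'$,
\[
\|Dz(t)\|_\infty\le C_R\int_{s_n^-}^t(t-s)^{-3/4}(s-s_n^-)^{-3/8}ds\le C_R\,\ell_n^{-1/4}.
\]
With $c_n=\rho/(\delta\xi_n(s_n^+))$ we conclude that
\[
c_n\nabla v=\nu_n^\perp\otimes\nu_n+O(b^{-\eps/2})+o(1)\quad\text{on }I_n'\times S_n.
\]

Let $G_n=G(s_n,\theta_n)$. For $t\in I_n'$, $\theta\in J_n$ and $\eta(t,\theta)<x<\zeta(t,\theta,\ell_n)$, define the scalar function
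\[
\mathcal U(t,\theta,x)=c_n\,u(t,\theta+x\nu(\theta))\cdot G_n\nu_n^\perp.
\]
Since $F\nu=(\partial_d\zeta)\nu$, formula \eqref{grad} and the continuity of $F$ give
\[
\partial_x\mathcal U=|G_n\nu_n^\perp|^2/\partial_d\zeta+O(b^{-\eps/2})+o(1).
\]
Fix $b$ large. Then, for all large $n$,
\begin{equation}\label{shear}
\partial_x\mathcal U\ge c,\qquad|\nabla\mathcal U|\le C,\qquad\mathcal U(t,\theta,\eta(t,\theta))=0.
\end{equation}
The noise vanishes on $I_n'$. By Lemma \ref{equiv}(ii), $\partial_tu=P_t(\Delta u-(u\cdot\nabla)u)$ there, and this is bounded in $L^2L^2$ by $C_R$. Therefore
\begin{equation}\label{Ubd}
\int\big(|\partial_t\mathcal U|^2+|\nabla^2\mathcal U|^2\big)\le C_R\,c_n^2\le C\ell_n^2.
\end{equation}

\medskip\noindent
\emph{Step 4: the boundary as a level set.} By \eqref{shear}, the equation $\mathcal U(t,\theta,Z(t,\theta,\lambda))=\lambda$ defines a function $Z$ on the box $I_n'\times J_n\times(0,c\ell_n)$, and $Z(t,\theta,0)=\eta(t,\theta)$. Implicit differentiation gives
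\[
|\partial_tZ|+|\nabla^2Z|\le C\big(|\partial_t\mathcal U|+|\nabla^2\mathcal U|\big)
\]
at corresponding points. The resulting $L^2$ bound is justified by mollifying $\mathcal U$ in the interior, which preserves the two inequalities in \eqref{shear}.

The parabolic trace theorem \cite[Chapter 4, Theorem 2.1]{LM} says that functions in $L^2_tH^2\cap H^1_tL^2$ have lateral traces in $L^2_tH^{3/2}\cap H^{3/4}_tL^2$. It yields
\[
[\eta]^2_{I_n'\times J_n}\le C\int\big(|\partial_tZ|^2+|\nabla^2Z|^2\big).
\]
Indeed, both sides are invariant under parabolic rescaling and under adding to $Z$ an affine function of $(\theta,\lambda)$. So we may work on a box of unit size and remove the lower order terms by Poincar\'e's inequality. With \eqref{Ubd} we obtain $[\eta]^2_{I_n'\times J_n}\le C\ell_n^2$, which contradicts \eqref{bad}. This proves (b)$\Rightarrow$(c).

\section{Examples}\label{exa}
\begin{proof}[Proof of Corollary \ref{cor}]
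(i) If the two H\"older exponents are $\gamma_1>3/4$ and $\gamma_2>1/2$, then for $|I|=|J|^2$ we have $[\eta]^2_{I\times J}\le C(|J|^{4\gamma_1}+|J|^{2+2\gamma_2})\le C|I|$.

(ii) For the disc, use overlapping short charts with $\cO=\cO_{t_0}$. Then $\eta=\Psi(\theta,c(t)-c(t_0))$, where $\Psi$ is smooth and $\nabla_c\Psi(\theta,0)=\nu(\theta)$. The second term of $[\eta]^2_{I\times J}$ is $O(|I||J|^2)$. The first is at most $C|J|$ times the integral in \eqref{disc}. Its sum over two short arcs with nearly orthogonal normals is at least $c|J|$ times that integral. So \eqref{C} is equivalent to \eqref{disc}. For a fixed domain, $[\eta]^2_{I\times J}=|I|\,[\partial_\theta\eta]^2_{H^{1/2}(J)}$.

(iii) Take $c(t)=\big(\sum_n2^{-3n/4}\cos(2^n\pi t/T),0\big)$ in the first case. In the second, take a small multiple of $\sum_n2^{-3n/2}\cos(2^n\theta)$ as $\eta$ on the unit circle. These lacunary series belong to $C^{3/4}$ and $C^{1,1/2}$ respectively. By Parseval's identity they do not belong to $H^{3/4}$ and $H^{3/2}$.
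\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
The fixed square $(-1,1)^2$ is a Lipschitz graph over the unit circle. Condition \eqref{C} fails, because $\partial_\theta\eta$ has jumps. However, the Stokes operator on a convex polygon has domain $H^2\cap V$ \cite{KO}. Take the square itself as $\cO$, with $r=\mathrm{id}$ and $\mu=0$. Then Proposition \ref{linear} and Lemmas \ref{equiv} and \ref{Y} reduce to the standard linear theory in the triplet $H^2\cap V\subset V\subset H$. So Section \ref{suff} applies, and (a) holds.

For the converse, let $T=1/576$ and let $\cO_t$ be the disc with centre $0$ and radius $R(t)=1+6\sqrt{T-t}\le5/4$. Condition \eqref{C} holds by concavity and scaling, since $\sqrt t\in H^{3/4}(0,1)$. Take $\sigma=0$ and $u_0=(R(0)^2-|x|^2)x^\perp$. On each $[0,T']$ with $T'<T$ the motion is smooth. The unique strong solution there is $u=\phi(t,|x|)x^\perp$, where $\phi\ge0$ solves
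\[
\mathcal L\phi:=\partial_t\phi-\partial_\varrho^2\phi-\frac3\varrho\partial_\varrho\phi=0,\qquad\phi(t,R(t))=0.
\]
Put $\xi=(\varrho-1)/\sqrt{T-t}$ and $\underline\phi=(T-t)^{1/8}(36-\xi^2)$. In the region $|\xi|<6$,
\[
(T-t)^{7/8}\mathcal L\underline\phi=-\frac92-\frac78\xi^2+2+\frac{6(\varrho-1)}\varrho<0.
\]
Moreover $\underline\phi=0$ where $|\xi|=6$, and $\underline\phi\le C\phi$ at $t=0$. By the comparison principle, $\phi(t,1)\ge c(T-t)^{1/8}$. Since $u$ vanishes at distance $6\sqrt{T-t}$ from the unit circle,
\[
\|\nabla u(t)\|_2^2\ge c(T-t)^{-1/4}\to\infty\quad\text{as }t\to T.
\]
So there is no strong solution on $[0,T]$.
\end{proof}

\section{Appendix}
We extend to variable coefficients the following theorem of Fr\"ohlich \cite{F}. On a bounded $C^{1,1}$ domain, let $1<p<\infty$, $w\in A_p$, $\operatorname{Re}\lambda\ge1$ and $f\in L^p_w$. Then problem \eqref{resp} below with $h=\mathrm{Id}$ and $\alpha=1$ has a unique solution, which satisfies \eqref{rese}. The constant is bounded when $[w]_{A_p}$ is bounded. The localization and compactness scheme that we use is due to Farwig and Sohr \cite{FS}.

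\begin{proposition}\label{res}
Let $h$ be a symmetric positive definite matrix field and $\alpha$ a positive function, both H\"older continuous on $\overline\cO$. Given $1<p<\infty$ and $K$, there are $\lambda_0$ and $C$ with the following property. For $[w]_{A_p}\le K$, $\operatorname{Re}\lambda\ge\lambda_0$ and $f\in L^p_w(\cO)$, the problem
\begin{equation}\label{resp}
\lambda v-\alpha h^{ij}\partial_i\partial_jv+h^{-1}\nabla q=f,\qquad\Div v=0,\qquad v|_\Gamma=0,\qquad\int_\cO q=0,
\end{equation}
has a unique solution in $W^{2,p}_w\times W^{1,p}_w$, and
\begin{equation}\label{rese}
\mathcal N:=|\lambda|\|v\|_{p,w}+\|v\|_{W^{2,p}_w}+\|\nabla q\|_{p,w}\le C\|f\|_{p,w}.
\end{equation}
Moreover, $f$ has a unique decomposition $f=z+h^{-1}\nabla q$ with $z\in L^p_{w,\sigma}$, and $\|z\|_{p,w}\le C\|f\|_{p,w}$. The constants are uniform over sets of such pairs $(h,\alpha)$ which are compact in the supremum norm.
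\end{proposition}
\begin{proof}
The a priori estimate \eqref{rese} is stable under uniformly small changes of $(h,\alpha)$. So it is uniform on compact sets once it is known for each pair. For constant $(h,\alpha)$, the substitution $x=h^{1/2}y$, $u=h^{1/2}v$ reduces it to Fr\"ohlich's theorem on $h^{1/2}\cO$.

We first prove uniqueness of the decomposition. Suppose that $z+h^{-1}\nabla q=0$, where $q\in W^{1,1}$ and $z$ annihilates gradients of $C^1(\overline\cO)$ functions. For smooth $\psi$ with mean zero, the conormal problem for $-\Div(h^{-1}\nabla\xi)=\psi$ has a solution $\xi\in C^1(\overline\cO)$ by Schauder theory \cite[Chapter 5]{L}. Then $\int q\psi=-\int z\cdot\nabla\xi=0$. So $q$ is constant and $z=0$.

Now let $(v,q)$ solve \eqref{resp}, write $v=\nabla^\perp\phi$, and normalize $w(\cO)=1$. Take a fine partition of unity $(\chi_n)$ on $\overline\cO$. Let $c_n$ be the value of $\phi$ on the boundary component which meets $\operatorname{supp}\chi_n$, or on any component if there is none. Apply the constant coefficient estimate to the pair $\nabla^\perp(\chi_n(\phi-c_n))$, $\chi_nq$, absorb the oscillation of the coefficients, and sum over $n$. This gives
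\[
\mathcal N\le C\Big(\|f\|_{p,w}+|\lambda|\sum_n\|\phi-c_n\|_{p,w}+\|v\|_{W^{1,p}_w}+\|q\|_{p,w}\Big).
\]
For small $\delta$, every $\psi\in W^{1,1}(\cO)$ satisfies $|\psi|\le C\delta\mathcal M(1_\cO\nabla\psi)+C\delta^{-2}\|\psi\|_1$. Since $\mathcal M$ is bounded on $L^p_w$ with norm depending only on $p$ and $K$, we deduce
\begin{equation}\label{low}
\mathcal N\le C\Big(\|f\|_{p,w}+|\lambda|\sum_n\|\phi-c_n\|_1+\|v\|_{W^{1,1}}+\|q\|_1\Big).
\end{equation}

Suppose that \eqref{rese} fails for all $\lambda_0$ and $C$. Then there is a sequence of weights and solutions with $\mathcal N=1$, $\|f\|_{p,w}\to0$ and $|\lambda|\to\infty$. By the openness property of $A_p$, the spaces $L^p_w$ embed uniformly in $L^s$ for some $s>1$. Along a subsequence, $v\rightharpoonup0$ in $W^{2,s}$, $\lambda v\rightharpoonup z$ in $L^s$, and $q\rightharpoonup q_\infty$ in $W^{1,s}$. In the limit $z+h^{-1}\nabla q_\infty=0$, so $z=0$ and $q_\infty=0$. By Rellich's theorem the right side of \eqref{low} tends to zero. This contradicts $\mathcal N=1$.

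Existence follows by the method of continuity along the segment from $(\mathrm{Id},1)$ to $(h,\alpha)$. Finally, let $\lambda\to+\infty$ in \eqref{resp}. Weak limits of $\lambda v$ and $q$ give the decomposition of $f$ and its bound.
\end{proof}

\end{document}
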